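\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conditions}[theorem]{Conditions}
\newtheorem*{remark*}{Remark}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
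\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\chr}{char}

\title{Mixed refinements of Hilbert modular forms:\\ critical slope, supersingular primes and $p$-adic Artin formalism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a real abelian field of degree $d$ in which $p$ splits completely, and let $f$ be a newform of level prime to $p$. The base-change of $f$ to $F$ has $2^d$ $p$-adic $L$-functions. All but two belong to \emph{mixed} refinements; these are not base-changes, and their $p$-adic $L$-functions are not determined by growth and interpolation. Under hypotheses that hold for a non-CM elliptic curve at all but finitely many split primes, we prove the following. (1) The generating polynomial of the $2^d$ functions is a product of linear forms, one for each twist of $f$ by a character of $\Gal(F/\Q)$. (2) If $d\leq 4$, each of the functions is an explicit determinant in the $p$-adic $L$-functions of these twists. (3) For many supersingular elliptic curves over real quadratic fields, the main conjecture holds for all four choices of signs after inverting $p$. We allow both critical slope and $a_p=0$.
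\end{abstract}

\setcounter{tocdepth}{2}
{\footnotesize\tableofcontents}

\section{Introduction}

Let $f\in S_{k+2}(\Gamma_1(N))$ be a newform with $k\geq0$, let $p\nmid N$, and let $\alpha,\beta$ be the roots of its Hecke polynomial at $p$. Let $F$ be a totally real abelian field of degree $d$ in which $p$ splits completely, and put $G=\Gal(F/\Q)$. The base-change $f_{/F}$ satisfies
\[
L(f_{/F},s)=\textstyle\prod_{\psi\in\widehat G}L(f\otimes\psi,s).
\]
On the $p$-adic side, each $f\otimes\psi$ has two $L$-functions $L_p(f\otimes\psi,\alpha)$ and $L_p(f\otimes\psi,\beta)$. A \emph{refinement} of $f_{/F}$ is a choice $\gamma=(\gamma_v)$ of a root $\gamma_v\in\{\alpha,\beta\}$ for each $v|p$. Overconvergent cohomology attaches a function $L_p(f_{/F},\gamma)$ to it, by work of Barrera Salazar \cite{Bar18} in small slope and Bergdall--Hansen \cite{BH24} more generally.

How are these functions related? In Perrin-Riou's conjectural theory \cite{PR95}, they are coordinates of a single $p$-adic $L$-function, which takes values in an exterior power of a Dieudonn\'e module and is multiplicative in direct sums. Fix a prime above $p$, and use it to index the primes above $p$ by $G$. Her formalism then predicts that, for a constant $c$ independent of $\gamma$,
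\begin{equation}\label{eq:det}
L_p(f_{/F},\gamma)=c\cdot D(\gamma),\qquad
D(\gamma):=\frac{\det\big(\psi(\sigma)L_p(f\otimes\psi,\gamma_\sigma)\big)_{\sigma\in G,\psi\in\widehat G}}{\det\big(\psi(\sigma)\big)_{\sigma\in G,\psi\in\widehat G}}.
\end{equation}

When $\gamma$ is constant, $D(\gamma)$ is a product. Factorisations of this kind were proved by Barrera Salazar and Williams for base-change to imaginary quadratic fields \cite{BW21a}, and conditionally for CM extensions \cite{BW21b}. They deform the refined form to large weight, where critical values determine both sides. This cannot reach a non-constant, or \emph{mixed}, refinement. Such a refinement is not the base-change of a point of the eigencurve, and its total slope is at least $k+1$ whatever the weight. Over imaginary quadratic fields, the mixed case of \eqref{eq:det} appears in the preprint \cite{CCSS}, where it is approached through Beilinson--Flach elements; see also Lei \cite{Lei24}, and the observation of Loeffler and Zerbes reported in \cite[\S7]{BW21a}. Those elements have no known counterpart for $f_{/F}$ with $F$ totally real, and we know of no earlier result on the mixed case in that setting.

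\subsection{Our results}

Let $\rho_f$ be the $p$-adic Galois representation of $f$. Suppose:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] $p\geq5$ and $\alpha\neq\beta$;
\item[(b)] the residual representation $\overline\rho_f$ has non-solvable image;
\item[(c)] if $f$ is ordinary at $p$, then $\rho_f|_{G_{\Q_p}}$ is not split.
\end{itemize}
For a non-CM elliptic curve over $\Q$, these hold at all but finitely many primes, by \cite{Ser72} and \cite[Ch.~IV, A.2.4]{Ser68}. We view all $p$-adic $L$-functions as functions on one (arbitrary) component $\X$ of the character space of $\Z_p^\times$, normalised as in Def.~\ref{def:Lp}. Write $a(\gamma)$ for the number of $v$ with $\gamma_v=\alpha$.

\begin{thmintro}\label{thm:A}
There is a non-zero constant $c$ such that, in $\cO(\X)[X,Y]$,
\[
\sum_\gamma L_p(f_{/F},\gamma)X^{a(\gamma)}Y^{d-a(\gamma)}
=c\prod_{\psi\in\widehat G}\Big(L_p(f\otimes\psi,\alpha)X+L_p(f\otimes\psi,\beta)Y\Big).
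\]
\end{thmintro}

The constant is a ratio of complex periods, and can be made $1$ by choosing them suitably. We then separate the individual refinements.

\begin{thmintro}\label{thm:B}
Formula \eqref{eq:det} holds, with the constant of Thm.~\ref{thm:A}, in each of these cases:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] one of the sets $\{\sigma:\gamma_\sigma=\alpha\}$, $\{\sigma:\gamma_\sigma=\beta\}$ is a coset of a subgroup of $G$;
\item[(ii)] $d\leq4$ and $\gamma$ is arbitrary.
\end{itemize}
In particular, if $F$ is real quadratic with character $\psi$, then for all $\gamma_1,\gamma_2\in\{\alpha,\beta\}$,
\begin{equation}\label{eq:quad}
L_p(f_{/F},(\gamma_1,\gamma_2))=\tfrac c2\Big(L_p(f,\gamma_1)L_p(f\otimes\psi,\gamma_2)+L_p(f,\gamma_2)L_p(f\otimes\psi,\gamma_1)\Big).
\end{equation}
\end{thmintro}

Bergdall and Hansen attach four $p$-adic $L$-functions to a non-CM elliptic curve over a real quadratic field, at each large split prime. For curves defined over $\Q$, \eqref{eq:quad} computes all four. At an ordinary prime three of them involve a critical slope, and at a supersingular prime none is determined by growth and interpolation.

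\begin{remark*}
For $d\geq5$ we do not prove \eqref{eq:det} for every refinement. For instance, if $d=5$ then the refinements with $a(\gamma)=2$ form two $G$-orbits, and we obtain only the sum of the two predicted identities.
\end{remark*}

When $a_p=0$, Pollack's change of coordinates turns the four functions into signed functions $L_p^{s}(E/F)$, with $s\in\{\pm\}^2$. Let $X^s(E/F)$ be the dual of the corresponding signed Selmer group over the cyclotomic $\Z_p$-extension (see \S\ref{sec:signed}).

\begin{thmintro}\label{thm:C}
Let $E/\Q$ be a semistable elliptic curve of conductor $N$, with good supersingular reduction at $p\geq5$. Let $F$ be a real quadratic field in which $p$ splits, whose discriminant is divisible only by primes of good ordinary reduction. For every $s\in\{\pm\}^2$, the function $L_p^s(E/F)$ is bounded, and it generates the characteristic ideal of $X^s(E/F)$ after inverting $p$.
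\end{thmintro}

Here the characteristic ideal of a non-torsion module is zero; we do not prove that the functions with mixed signs are non-zero.

\subsection{Passing between refinements}

The main point is that \emph{a homogeneous polynomial identity between the $p$-adic $L$-functions for the refinement $(\beta,\dots,\beta)$ implies the same identity between the generating polynomials} (Thm.~\ref{thm:rigid}). To prove it, we place the $2^d$ overconvergent eigenclasses in one Banach representation, completed cohomology, using a vanishing theorem of Caraiani and Tamiozzo \cite{CT23}. There a single $2\times2$ matrix, applied at every $v|p$, converts the $2^d$ unbounded functions into bounded ones. The identity for $(\beta,\dots,\beta)$ now says that a polynomial with bounded coefficients vanishes at the ratio of two entries of this matrix. That ratio is transcendental over the Iwasawa algebra, so the polynomial is zero.

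The use of completed cohomology to study $p$-adic $L$-functions goes back to Emerton \cite{Eme05}. Obtaining bounded functions by dividing by logarithms is the idea of Pollack \cite{Pol03}, used in two variables by Lei \cite{Lei14}. The initial identity is proved in \S\ref{sec:families} by the deformation argument of \cite[\S7]{BW21a}.

\section{Overconvergent and completed cohomology}

Fix $p\geq5$ and an isomorphism $\overline\Q_p\cong\mathbf C$. Let $L/\Q_p$ be a finite extension, enlarged when necessary, with integers $\cO_L$ and uniformiser $\varpi$. We label the distinct roots so that $v_p(\alpha)\leq v_p(\beta)$. Thus
\[
v_p(\alpha)+v_p(\beta)=k+1,\qquad v_p(\alpha)<k+1.
\]
Until \S\ref{sec:proofs}, $F$ is any totally real field, of degree $d$ and discriminant $D_F$, in which $p$ splits completely. We identify $\cO_F\otimes\Z_p$ with $\Z_p^d$. Galois representations are normalised so that Hecke eigenvalues are traces of arithmetic Frobenius.

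\begin{conditions}\label{cond}
Let $\pi$ be the cuspidal representation generated by a Hilbert newform over $F$ of parallel weight $k+2$ and conductor $\n$ prime to $p$, such that:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(C1)] at each $v|p$, the Hecke polynomial has roots $\alpha,\beta$;
\item[(C2)] $\overline\rho_\pi$ has non-solvable image;
\item[(C3)] if $v_p(\alpha)=0$, then $\rho_\pi|_{G_{F_v}}$ is non-split for each $v|p$.
\end{itemize}
\end{conditions}

If $F'/F$ is abelian, totally real and split above $p$, these conditions are preserved by base-change to $F'$ and by twisting by characters of $\Gal(F'/F)$.

\subsection{Coefficient modules}\label{sec:coeffs}

Let $\Delta$ be the monoid of matrices $g=\mat abce\in M_2(\Z_p^d)\cap\GL_2(\Q_p^d)$ with $p|c$ and $e$ a unit, and let $I$ be its group of units. It acts on the right on the space $\cA$ of locally analytic functions $\Z_p^d\to L$ by
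\[
(\varphi|g)(x)=\textstyle\prod_{v|p}(c_vx_v+e_v)^k\cdot\varphi\big(\frac{ax+b}{cx+e}\big).
\]
We let $I$ act on the left through inverses. For a set $S$ of primes above $p$, let $\cA_S\subset\cA$ be the submodule of functions that are polynomial of degree $\leq k$ in $x_v$ for each $v\notin S$. Put $V=\cA_\varnothing$. Write $g_{v,n,a}$ for the matrix $\mat{p^n}a01$ at $v$.

We also use weights $(k_v,m_v)_{v|p}$ with $k_v+2m_v$ independent of $v$ and congruent to $k$ modulo $2$. For these, the factor $(c_vx_v+e_v)^k$ is replaced by $(c_vx_v+e_v)^{k_v}u_v^{m_v}$, where $u_v$ is the unit part of $\det g_v$.

Let $Y$ be the Hilbert modular variety of level $K_1(\n)^pI$. For a coefficient module $A$ with continuous dual $A'$, put $\h^i(A)=\h^i_{\mathrm c}(Y,A')$. We use the standard theory of slope decompositions for $U_p=\prod_vU_v$ \cite{Han17,BH24}. In particular, the slope $\leq h$ parts are finite-dimensional, and can be computed using the Banach spaces of functions analytic on cosets of $p^r\Z_p^d$. An eigensystem whose $U_v$-slope is less than $k_v+1$ for every $v$ is classical and non-critical.

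\subsection{Comparison with completed cohomology}\label{sec:completed}

Let $\pi$ satisfy Conditions~\ref{cond}, and let $\m$ be the maximal ideal attached to $\overline\rho_\pi$ in the Hecke algebra away from $\n p$. Let $Y(K_p)$ be the variety of level $K_1(\n)^pK_p$, and set
\[
B^\circ=\varprojlim_r\varinjlim_{K_p}\h^d_{\mathrm c}(Y(K_p),\cO_L/\varpi^r)_\m,\qquad B=B^\circ[1/p].
\]
Then $B$ is a unitary Banach representation of $\GL_2(\Q_p^d)$. The main theorem of \cite{CT23} states that, for odd $p$ and non-solvable $\overline\rho_\pi$, the $\m$-localised mod $p$ cohomology at any neat level is concentrated in degree $d$, with or without compact supports.

\begin{proposition}\label{prop:hom}
Let $A$ be a unitary Banach representation of $I$ on which the global scalar units congruent to $1$ modulo $\n$ act trivially. Then $\h^i(A)_\m=0$ for $i\neq d$, and functorially in $A$ we have
\[
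\h^d(A)_\m=\Hom_I^{\mathrm{cts}}(A,B).
\]
\end{proposition}

\begin{proof}
As $p\geq5$ is unramified in $F$, the group $\mathrm{PGL}_2(F)$ has no element of order $p$, so isotropy groups can be ignored. Let $A^\circ$ be the unit ball and $C\subset A^\circ/\varpi^r$ a finite $I$-stable submodule, with dual $C^\vee$. By \cite{CT23}, at infinite level the localised cohomology of $C^\vee$ is $\Hom(C,B^\circ/\varpi^r)$, placed in degree $d$. By Hochschild--Serre, $\h^i_{\mathrm c}(Y,C^\vee)_\m$ is zero for $i<d$ and is $\Hom_I(C,B^\circ/\varpi^r)$ for $i=d$. The same argument without supports, for the dual maximal ideal, gives vanishing for $i>d$ by Poincar\'e duality. These groups are finite, so we may pass to the inverse limit over $C$ and $r$ and invert $p$.
\end{proof}

We therefore regard a finite slope class in $\h^d(\cA_S)_\m$ as a continuous $I$-equivariant map $\delta:\cA_S\to B$. The identification is induced by pullback to infinite level, so it respects Hecke operators, where
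\[
(U_v\delta)(\varphi)=\textstyle\sum_{a\bmod p}g_{v,1,a}\,\delta(\varphi|g_{v,1,a}).
\]
If $U_v\delta=\gamma_v\delta$, then iterating gives
\begin{equation}\label{eq:iterate}
\gamma_v^n\,\delta(\varphi)=\textstyle\sum_{a\bmod p^n}g_{v,n,a}\,\delta(\varphi|g_{v,n,a}).
\end{equation}
For $v\notin S$, all of $\GL_2(F_v)$ acts on $\cA_S$, and hence on maps $\cA_S\to B$ by $(g*\delta)(\varphi)=g\,\delta(\varphi|g)$.

The vanishing in Prop.~\ref{prop:hom} has two consequences, both by the long exact sequence of cohomology.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(E)] The functor $\h^d(-)^{\leq h}_\m$ is exact on the modules $\cA_S$ and their quotients by one another.
\item[(F)] Let $\Omega$ be a sufficiently small closed disc in a line of weights, and $\cA_\Omega$ the coefficient module over $\Omega$. Then $\h^d(\cA_\Omega)_\m^{\leq h}$ is finite free over $\cO(\Omega)$, and its fibres are the corresponding spaces in each weight.
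\end{itemize}

\subsection{Non-criticality}

The next result is the usual control theorem unless $\pi$ is ordinary. In that case we exclude companion forms by a deformation argument; for $F=\Q$, compare \cite{BE10}.

\begin{proposition}\label{prop:noncrit}
Fix $S$, and $\gamma_v\in\{\alpha,\beta\}$ for $v\in S$. The restriction map $\h^d(\cA_S)\to\h^d(V)$ is an isomorphism on the finite slope generalised eigenspaces where the operators away from $\n p$ have the eigenvalues of $\pi$, and $U_v$ has eigenvalue $\gamma_v$ for $v\in S$.
\end{proposition}

\begin{proof}
We remove the primes of $S$ one at a time. The quotient that appears on removing $v$ is a submodule of $\cA/\cA_{S_v}$, where $S_v$ is the set of primes above $p$ other than $v$. By (E), it suffices to show that the eigenspace vanishes for $\cA/\cA_{S_v}$. If it does not, it contains a map $\delta\neq0$ that is an eigenvector for all the operators, with non-zero eigenvalue for each $U_w$.

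By \eqref{eq:iterate}, $\delta$ kills the functions that are locally polynomial of degree $\leq k$ in $x_v$. Hence it factors through the surjection $(\partial/\partial x_v)^{k+1}$. This gives an eigenclass of weight $(-k-2,k+1)$ at $v$ and $(k,0)$ elsewhere, with $U_v$-eigenvalue $\gamma_v/p^{k+1}$. Since $U_v$ has norm at most $1$, we must have $v_p(\gamma_v)=k+1$. Thus $v_p(\alpha)=0$, and the new eigenvalue is a unit.

Now add $(2s,-s)$ to the weight at every prime, where $s=(p-1)p^r$ and $r\to\infty$. By (F), our eigensystem is a limit of eigensystems in these weights, with the same slopes and defined over a fixed finite extension of $L$. For large $r$ they are classical, and they are cuspidal by (C2). They are nearly ordinary at $v$, with Hodge--Tate weights $k+1-s<s$ there. By \cite{Hid89}, each of their Galois representations has a $G_{F_v}$-stable line on which inertia acts by $\chi_{\mathrm{cyc}}^s$.

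As $\overline\rho_\pi$ is absolutely irreducible, these representations converge to $\rho_\pi$ in suitable bases. A limit of the lines is $G_{F_v}$-stable and unramified. Being ordinary, $\rho_\pi$ also has a stable line on which inertia acts by $\chi_{\mathrm{cyc}}^{k+1}$. It is therefore split at $v$, contrary to (C3).
\end{proof}

\section{$p$-adic $L$-functions and their variation}

\subsection{Functions on the cyclotomic line}

Fix a component $\X$ of the character space of $\Z_p^\times$. It is an open unit disc with coordinate $T=\kappa(u)-1$, where $u=1+p$. Let $\Lambda=\cO_L[[T]][1/p]$ be the ring of bounded functions. Write $\|\cdot\|_n$ for the supremum norm on the disc $\X_n=\{v_p(T)\geq p^{-n}\}$. A function has \emph{order $h$} if its norm is $O(p^{nh})$.

We call $\kappa\in\X$ \emph{critical} if $\kappa(x)=\chi(x)x^j$, with $0\leq j\leq k$ and $\chi$ of finite order and conductor $p^n\geq p^2$. The critical characters are exactly the zeros of
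\[
\ell=\prod_{j=0}^k\frac{\log(u^{-j}(1+T))}{u^{-j}(1+T)-1},
\]
and these zeros are simple. The term of degree $p^n$ in the logarithm shows that
\begin{equation}\label{eq:ell}
\|\ell\|_n\geq p^{(n-1)(k+1)}.
\end{equation}
As the norms are multiplicative, we recover the uniqueness theorem of Amice--V\'elu and Vi\v sik: \emph{a function of order $h<k+1$ that vanishes at all critical characters is zero}.

\subsection{Definition and interpolation}

Let $\pi$ satisfy Conditions~\ref{cond}. The parity of $\X$ determines a sign, the same at each real place, and we use the part of the cohomology with this sign. Let $\delta_0:V\to B$ span the line of $\pi$-eigenclasses of level $\GL_2(\Z_p^d)$ at $p$. Let $s_v$ be the matrix $\mat100p$ at $v$. As $\alpha\neq\beta$, the stabilisation
\begin{equation}\label{eq:stab}
\textstyle\prod_{v|p}(1-\gamma_v^{-1}s_v)*\delta_0
\end{equation}
spans the generalised eigenspace of $(\pi,\gamma)$ in $\h^d(V)$. By Prop.~\ref{prop:noncrit}, it extends uniquely to an eigenclass $\delta_\gamma\in\h^d(\cA)$.

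Let $\mathcal E$ be the group of totally positive units, embedded in $I$ by $\epsilon\mapsto\mat\epsilon001$. Let $t$ run over finite ideles, trivial above $p$, that represent the narrow class group. The map $\mathcal E\backslash\mathbf R_{>0}^d\to Y$ given by $y\mapsto\mat{yt}001$ is proper. Pulling back and integrating gives a map to coinvariants
\[
\ev_t:\h^d(A)\longrightarrow(A')_{\mathcal E},
\]
functorial in $A$. We extend each $\kappa\in\X$ by zero to $\Z_p$. The function $\kappa^{\otimes d}$ on $\Z_p^d$ is then $\mathcal E$-invariant.

\begin{definition}\label{def:Lp}
The \emph{$p$-adic $L$-function} of $(\pi,\gamma)$ and the \emph{generating polynomial} of $\pi$ are
\[
L_p(\pi,\gamma)(\kappa)=\kappa(D_F)^{-1}\sum_t\kappa(|t|)\ev_t(\delta_\gamma)(\kappa^{\otimes d}),\qquad
P_\pi=\sum_\gamma L_p(\pi,\gamma)X^{a(\gamma)}Y^{d-a(\gamma)}.
\]
\end{definition}

This is the cyclotomic restriction of the function of \cite{BH24}, divided by the unit $\kappa(D_F)\in\Lambda^\times$. Changing $\delta_0$ rescales all $2^d$ functions by the same constant. By \cite[Thm.~1.1.2]{BH24}, there is a period $\Omega_\pi$ such that at a critical character $\chi x^j$, with $\chi$ of conductor $p^n$ and Gauss sum $\tau(\chi)$,
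\begin{equation}\label{eq:interp}
L_p(\pi,\gamma)(\chi x^j)=\prod_{v|p}\gamma_v^{-n}\cdot\left(\frac{p^{n(j+1)}\,j!}{(-2\pi i)^{j+1}\tau(\overline\chi)}\right)^{d}\cdot\frac{L(\pi\otimes(\overline\chi\circ N_{F/\Q}),j+1)}{\Omega_\pi}.
\end{equation}
Of the bracketed factor we use only that it is non-zero and independent of $F$, $\pi$ and $\gamma$.

The $p$-adic $L$-function has one variable, but it comes from a $B$-valued analytic function of $d$ independent variables, namely
\[
w_\gamma\big((\kappa_v)_{v|p}\big)=\delta_\gamma\big(\textstyle\bigotimes_v\kappa_v\big).
\]

\begin{lemma}\label{lem:w}
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(i)] On $\prod_v\X_{n_v}$, the norm of $w_\gamma$ is $O\big(\prod_vp^{n_vv_p(\gamma_v)}\big)$.
\item[(ii)] There are $z_t\in B'$, independent of $\gamma$, such that
\[
L_p(\pi,\gamma)(\kappa)=\kappa(D_F)^{-1}\textstyle\sum_t\kappa(|t|)\,z_t\big(w_\gamma(\kappa,\dots,\kappa)\big).
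\]
\end{itemize}
In particular, $L_p(\pi,\gamma)$ has order $\sum_vv_p(\gamma_v)$.
\end{lemma}

\begin{proof}
For $\kappa\in\X_n$, the function $\kappa(a+p^{n+1}x)$ is rigid analytic in $x$ on the closed unit disc, of norm at most $1$. Apply \eqref{eq:iterate} at each $v$ with exponent $n_v+1$. Part (i) follows, because $\delta_\gamma$ is bounded on rigid analytic functions and $B$ is unitary.

For (ii), Prop.~\ref{prop:hom} with $A=B$ makes $\mathrm{id}_B$ a class in $\h^d(B)_\m$. Let $z_t$ represent $\ev_t(\mathrm{id}_B)$. By functoriality, $z_t\circ\delta_\gamma$ and $\ev_t(\delta_\gamma)$ agree on $\mathcal E$-invariant functions.
\end{proof}

Def.~\ref{def:Lp}, formula \eqref{eq:interp} and Lem.~\ref{lem:w} apply equally to a small slope refinement of any form of parallel weight that is unramified above $p$ and satisfies (C2).

\subsection{Families and refinements that descend}\label{sec:families}

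Call a sequence $(\pi_r,\gamma_r)$ of refined cuspidal representations an \emph{approximation} to $(\pi,\gamma)$ if, for large $r$, the representation $\pi_r$ has conductor dividing $\n$ and parallel weight $k_r+2$, where $k_r=k+(p-1)p^r$, and if its Hecke eigenvalues and refinement converge uniformly to those of $(\pi,\gamma)$. The slopes are then eventually constant, and so eventually small.

\begin{proposition}\label{prop:approx}
Approximations to $(\pi,\gamma)$ exist. For any approximation, there are constants $c_r\neq0$ such that $c_rL_p(\pi_r,\gamma_r)\to L_p(\pi,\gamma)$ pointwise on $\X$.
\end{proposition}

\begin{proof}
Apply (F) to a disc $\Omega$ about $k$ in the line of parallel weights $(k',0)$, and call the resulting module $M$. The generalised eigenspace of $(\pi,\gamma)$ in the fibre at $k$ is a line. After shrinking $\Omega$, there is therefore an idempotent $\eta$ in the Hecke algebra of $M$ such that $\eta M$ is free of rank one and specialises to this line. Let $\delta_\Omega$ be a generator specialising to $\delta_\gamma$.

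For large $r$, the specialisation of $\delta_\Omega$ at $k_r$ is classical, and cuspidal by (C2). It is old above $p$, since a Steinberg component would have slope $k_r/2$. This gives an approximation.

Now take any approximation. The idempotent $\eta$ is a polynomial over $\cO(\Omega)$ in finitely many Hecke operators. Its eigenvalue on the class of $(\pi_r,\gamma_r)$ thus tends to $1$, and so is eventually $1$. The eigenspace of $(\pi_r,\gamma_r)$ is then the line spanned by the specialisation of $\delta_\Omega$; in particular $\pi_r$ has conductor exactly $\n$. For fixed $\kappa$, the formula of Def.~\ref{def:Lp} applied to $\delta_\Omega$ gives an element of $\cO(\Omega)$, and the claim follows from its continuity at $k$.
\end{proof}

\begin{proposition}\label{prop:descend}
Let $F/F_0$ be abelian with group $H$, and let $\pi$ satisfy Conditions~\ref{cond} over $F_0$. Let $\gamma^0$ be a refinement of $\pi$, and $\gamma$ its pullback to $F$. Then the functions
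\[
\mathcal L=L_p(\pi_{/F},\gamma)\qquad\text{and}\qquad\mathcal L'=\textstyle\prod_{\psi\in\widehat H}L_p(\pi\otimes\psi,\gamma^0)
\]
are linearly dependent over $L$.
\end{proposition}

\begin{proof}
Take an approximation $(\pi_r,\gamma^0_r)$ to $(\pi,\gamma^0)$ from the family above. Its twists and base-change are again approximations. Only the conductors need checking, and for this we argue as in \cite{Sah17} and \cite[\S3.2]{BW21a}. At a prime $\mathfrak q\nmid p$, the finite-order inertial action in the Weil--Deligne representation of $\pi_r$ is eventually that of $\pi$. If $\pi_{\mathfrak q}$ has zero monodromy, then eventually so does $\pi_{r,\mathfrak q}$. Otherwise the parameter of $\pi_{\mathfrak q}$ would be $\mu\oplus\mu|\cdot|$ with zero monodromy, which is not generic. So twisting and base-change give conductors dividing those obtained from $\pi$.

Let $\mathcal L_r$ and $\mathcal L_r'$ be the two functions for $\pi_r$. Both have order $h=\sum_vv_p(\gamma_v)$, the sum being over primes of $F$. By \eqref{eq:interp} and complex Artin formalism, they agree up to one non-zero constant at the characters critical for $k_r$. Once $k_r+1>h$ they are proportional, so that
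\[
\mathcal L_r(\kappa)\mathcal L_r'(\kappa')=\mathcal L_r(\kappa')\mathcal L_r'(\kappa)\qquad\text{for all }\kappa,\kappa'\in\X.
\]
This relation is unaffected by rescaling, and passes to the limit by Prop.~\ref{prop:approx}.
\end{proof}

\section{Relations between the refinements}

We now show that the coefficient $P_\pi(0,1)=L_p(\pi,(\beta,\dots,\beta))$ controls the whole of $P_\pi$.

\begin{theorem}\label{thm:rigid}
Let $Q\in\cO(\X)[X,Y]$ be an $L$-linear combination of products of polynomials $P_\pi$, all of the same total degree. Here the $\pi$ satisfy Conditions~\ref{cond}, over possibly different fields. If $Q(0,1)=0$, then $Q=0$.
\end{theorem}

The proof follows two lemmas.

\subsection{Changing the refinement at one prime}

\begin{lemma}\label{lem:swap}
Let $\gamma$ and $\gamma'$ differ only at $v$, with $\gamma_v=\alpha$ and $\gamma'_v=\beta$. If $\kappa_v=\chi x^j$ is critical, with $\chi$ of conductor $p^n$, then for all values of the other variables we have $\alpha^nw_\gamma=\beta^nw_{\gamma'}$.
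\end{lemma}

\begin{proof}
Let $S$ be the set of primes above $p$ other than $v$, and let $\delta$ be the restriction of $\delta_\gamma-\delta_{\gamma'}$ to $\cA_S$. By \eqref{eq:stab},
\[
\delta|_V=(\beta^{-1}-\alpha^{-1})\,s_v*\textstyle\prod_{w\in S}(1-\gamma_w^{-1}s_w)*\delta_0.
\]
This is fixed by $K'=s_v\GL_2(\Z_p)s_v^{-1}$, a group containing both $I_v$ and $\mat1{1/p}01$.

Let $\delta^\natural$ be the average of $g*\delta$ over $g\in K'/I_v$. It is the image of $\delta$ under an element of the Iwahori--Hecke algebra at $v$. That algebra is finite over the subalgebra generated by $U_v^{\pm1}$ and the centre of $\GL_2(F_v)$, so $\delta^\natural$ has finite slope. It has the same eigenvalues as $\delta$ away from $v$, and the same restriction to $V$. By Prop.~\ref{prop:noncrit}, $\delta^\natural=\delta$.

Thus $\delta$ is fixed by $\mat1{1/p}01$, and $g_{v,n,a}*\delta$ depends only on $a$ modulo $p^{n-1}$. Put $\varphi=\bigotimes_{w\in S}\kappa_w$. By \eqref{eq:iterate},
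\[
\alpha^nw_\gamma-\beta^nw_{\gamma'}=\textstyle\sum_{a\bmod p^n}\chi(a)\,(g_{v,n,a}*\delta)(x_v^j\otimes\varphi),
\]
which is zero because $\chi$ is primitive.
\end{proof}

\subsection{Bounded coordinates}

Let $\cH$ be the $\Lambda$-module of pairs $m=(m_\alpha,m_\beta)\in\cO(\X)^2$, of orders $v_p(\alpha)$ and $v_p(\beta)$ respectively, such that $\alpha^nm_\alpha=\beta^nm_\beta$ at each critical character of conductor $p^n$. Since $v_p(\alpha)<k+1$, the uniqueness theorem gives
\begin{equation}\label{eq:inj}
m\in\cH,\ m_\beta=0\quad\Longrightarrow\quad m=0.
\end{equation}
For $m\in\cH$, define a pair of meromorphic functions $\xi(m)=(\xi_\alpha(m),\xi_\beta(m))=(m_\beta/\ell,-m_\alpha/\ell)$.

\begin{lemma}\label{lem:bounded}
Choose $m^v\in\cH$ for each $v|p$. Then
\[
\sum_\gamma L_p(\pi,\gamma)\prod_{v|p}\xi_{\gamma_v}(m^v)\in\Lambda.
\]
Consequently $P_\pi\big(Z\xi(m)+Z'\xi(m')\big)\in\Lambda[Z,Z']$ for all $m,m'\in\cH$.
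\end{lemma}

\begin{proof}
Consider the $B$-valued analytic function on $\X^d$ given by
\[
W=\sum_\gamma w_\gamma\prod_{v|p}\big(\ell\,\xi_{\gamma_v}(m^v)\big)(\kappa_v).
\]
In each term and at each $v$, the root $\gamma_v$ is paired with the coordinate of $m^v$ for the other root. By Lem.~\ref{lem:w}(i), $W$ therefore has norm $O(p^{nd(k+1)})$ on $\X_n^d$.

Fix $v$, and group the refinements into pairs $\gamma,\gamma'$ as in Lem.~\ref{lem:swap}. Each pair contributes a multiple of $m^v_\beta(\kappa_v)w_\gamma-m^v_\alpha(\kappa_v)w_{\gamma'}$, which vanishes when $\kappa_v$ is critical. On $\X_n$, the function $\ell$ is a unit times a polynomial with simple roots. Dividing in one variable at a time, we find that $W/\prod_v\ell(\kappa_v)$ is analytic, and by \eqref{eq:ell} it is bounded. Restrict it to the diagonal and apply Lem.~\ref{lem:w}(ii). As $\kappa(|t|)$ and $\kappa(D_F)^{-1}$ lie in $\Lambda$, this gives the first statement. The second follows by expanding in $Z$ and $Z'$.
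\end{proof}

\subsection{Proof of Thm.~\ref{thm:rigid}}

Let $\mathcal K\subset\mathcal M$ be the fraction fields of $\Lambda\subset\cO(\X)$. Then $\mathcal K$ is algebraically closed in $\mathcal M$. Indeed, if $g\in\mathcal M$ is algebraic over $\mathcal K$, then $\lambda g$ is integral over $\Lambda$ for some non-zero $\lambda\in\Lambda$. It follows that $\lambda g$ has no poles and is bounded, so it lies in $\Lambda$.

Suppose first that there are $m,m'\in\cH$ with $m_\alpha m'_\beta\neq m_\beta m'_\alpha$. By \eqref{eq:inj}, $m_\beta\neq0$. If $m'_\beta/m_\beta$ were in $\mathcal K$, a non-trivial $\Lambda$-linear combination of $m$ and $m'$ would have zero $\beta$-coordinate. It would then vanish by \eqref{eq:inj}, contrary to our choice. Hence $m'_\beta/m_\beta$ is transcendental over $\mathcal K$.

By Lem.~\ref{lem:bounded}, the homogeneous polynomial $\widetilde Q(Z,Z')=Q(Z\xi(m)+Z'\xi(m'))$ has coefficients in $\Lambda$. The vector $m'_\beta\xi(m)-m_\beta\xi(m')$ is a multiple of $(0,1)$, so
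\[
\widetilde Q(m'_\beta,-m_\beta)=0.
\]
Transcendence forces $\widetilde Q=0$. As $\xi(m)$ and $\xi(m')$ form a basis of $\mathcal M^2$, we get $Q=0$.

Suppose instead that any two elements of $\cH$ are proportional over $\mathcal M$. Take $\gamma,\gamma'$ as in Lem.~\ref{lem:swap}. Applying an element of $B'$ to $(w_\gamma,w_{\gamma'})$, and taking the coefficient of a monomial in the variables other than $\kappa_v$, gives an element of $\cH$ by Lems.~\ref{lem:w}(i) and \ref{lem:swap}. If $\cH=0$, every $P_\pi$ is therefore zero. Otherwise, fix $m\neq0$ in $\cH$. We obtain $m_\beta(\kappa_v)w_\gamma=m_\alpha(\kappa_v)w_{\gamma'}$, whence
\[
P_\pi=P_\pi(0,1)\cdot(Xm_\alpha/m_\beta+Y)^{d}
\]
for every $\pi$. Thus $Q$ is a multiple of $Q(0,1)$, and is again zero.\qed

\section{Artin formalism for mixed refinements}\label{sec:proofs}

We return to the setting of the introduction. By (a)--(c), the twists $f\otimes\psi$ and their base-changes to subfields of $F$ satisfy Conditions~\ref{cond}. For all but finitely many $\chi$ of $p$-power conductor, we have
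\begin{equation}\label{eq:nonzero}
L(f\otimes\psi\overline\chi,k+1)\neq0\qquad\text{for all }\psi\in\widehat G.
\end{equation}
For $k=0$ this is Rohrlich's theorem \cite{Roh84}. For $k\geq1$ the point $k+1$ lies on or beyond the edge of the critical strip, where there are no zeros. By \eqref{eq:interp}, the $p$-adic $L$-functions of all these forms are non-zero at a common critical character.

\subsection{Proof of Thm.~\ref{thm:A}}

By Prop.~\ref{prop:descend} with $F_0=\Q$, and by \eqref{eq:nonzero}, there is $c\in L^\times$ with
\[
L_p(f_{/F},(\beta,\dots,\beta))=c\textstyle\prod_\psi L_p(f\otimes\psi,\beta).
\]
Now apply Thm.~\ref{thm:rigid} to $Q=P_{f_{/F}}-c\prod_\psi P_{f\otimes\psi}$.\qed

\subsection{Proof of Thm.~\ref{thm:B}}

Put $R(\gamma)=L_p(f_{/F},\gamma)-cD(\gamma)$. We first record two properties of $R$.

\emph{It is invariant under translation of $\gamma$ by $G$.} Translation multiplies the numerator and denominator of $D(\gamma)$ by the same constant, so $D$ is invariant. An element of $G$ fixes $f_{/F}$. By transport of structure it carries the eigenline of $\gamma$ to that of the translated refinement, and it preserves the evaluation map of Def.~\ref{def:Lp} up to sign. The two $p$-adic $L$-functions are thus proportional, and by \eqref{eq:interp} and \eqref{eq:nonzero} they are equal.

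\emph{For each $a$, we have $\sum_{a(\gamma)=a}R(\gamma)=0$.} Indeed, by linearity of the determinant in each row,
\[
\sum_\gamma D(\gamma)X^{a(\gamma)}Y^{d-a(\gamma)}=\frac{\det(\psi(\sigma)P_{f\otimes\psi})}{\det(\psi(\sigma))}=\prod_\psi P_{f\otimes\psi},
\]
so this is Thm.~\ref{thm:A}.

If $a\in\{0,1,d-1,d\}$, the refinements with $a(\gamma)=a$ form a single $G$-orbit. Hence $R$ vanishes on them. This proves (ii) for $d\leq3$, and (i) for cosets of the trivial subgroup.

Now let $\gamma$ be as in (i), for a subgroup $H$, and put $F_0=F^H$. Then $\gamma$ is the pullback of a refinement $\gamma^0$ over $F_0$ which is constant away from one prime. Extend each $\psi\in\widehat H$ to a character $\widetilde\psi$ of $G$. By Prop.~\ref{prop:descend} and the case just proved, $L_p(f_{/F},\gamma)$ is a constant multiple of
\[
\textstyle\prod_{\psi\in\widehat H}D_{\psi}(\gamma^0),
\]
where $D_\psi$ is the quotient of determinants \eqref{eq:det} for $f\otimes\widetilde\psi$ and $F_0$.

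This product is $D(\gamma)$. To see it, choose representatives $\sigma$ for $G/H$, and in both determinants replace the rows indexed by $\sigma H$ with the combinations $|H|^{-1}\sum_{h\in H}\psi(h)^{-1}\mathrm{row}(\sigma h)$, for $\psi\in\widehat H$. Both matrices become block diagonal, with one block for each $\psi$, and the ratio of the determinants of the $\psi$-blocks is $D_\psi(\gamma^0)$.

Thus $L_p(f_{/F},\gamma)=c'D(\gamma)$ for some constant $c'$. At a critical character of conductor $p^n$, both $L_p(f_{/F},\gamma)$ and $D(\gamma)$ are $\prod_\sigma(\beta/\gamma_\sigma)^n$ times their values for $(\beta,\dots,\beta)$. Hence $c'=c$, proving (i).

It remains to treat $d=4$ and $a(\gamma)=2$. If $G$ is not cyclic, every two-element subset is a coset, and (i) applies. If $G$ is cyclic, two of the six subsets are cosets and the other four form one orbit. On that orbit $R$ is constant with sum zero, so it vanishes. This proves (ii).\qed

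\subsection{Signed $p$-adic $L$-functions}\label{sec:signed}

Let $E$, $F$ and $p$ be as in Thm.~\ref{thm:C}, let $f$ be the newform of $E$, and let $E'$ be the twist of $E$ by $F$. Take $\X$ to be the component of the trivial character. We have $a_p=0$. The representation $E[p]$ is irreducible and $E$ is semistable, so the image is $\GL_2(\mathbf F_p)$ by \cite[\S5.4]{Ser72}. Thus (a)--(c) hold.

Pollack \cite{Pol03} defines functions $\log^\pm$ and proves that
\[
L_p(f,\gamma)=\lambda_+(\gamma)L_p^+(E)+\lambda_-(\gamma)L_p^-(E),\qquad\lambda_+(\gamma)=\log^+,\quad\lambda_-(\gamma)=\gamma\log^-,
\]
with $L_p^\pm(E)$ non-zero elements of $\Lambda$. We define $L_p^s(E/F)\in\mathcal M$ by the four equations
\[
L_p(f_{/F},(\gamma_1,\gamma_2))=\textstyle\sum_{s\in\{\pm\}^2}\lambda_{s_1}(\gamma_1)\lambda_{s_2}(\gamma_2)L_p^s(E/F).
\]
Let $X^s(E/F)$ be the Pontryagin dual of the Selmer group with Kobayashi's local condition \cite{Kob03} of sign $s_i$ at the $i$-th prime above $p$. We label his signs to match Pollack's. Let $X^0$ denote the dual of the fine Selmer group. We extend scalars to $L$ throughout, so that all these are modules over the principal ideal domain $\Lambda$.

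\begin{proof}[Proof of Thm.~\ref{thm:C}]
By \eqref{eq:quad},
\begin{equation}\label{eq:signed}
L_p^s(E/F)=\tfrac c2\big(L_p^{s_1}(E)L_p^{s_2}(E')+L_p^{s_2}(E)L_p^{s_1}(E')\big),
\end{equation}
which is bounded. We recall the following for $E$; the same statements hold for $E'$.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[--] The module $\h^1_{\mathrm{Iw}}(\Q,V_pE)$ is free of rank one \cite[Thm.~12.4]{Kat04}. Let $y$ be a generator, and write Kato's zeta element as $by$ with $b\in\Lambda$.
\item[--] There are surjections $\Col^\pm:\h^1_{\mathrm{Iw}}(\Q_p,V_pE)\to\Lambda$ whose kernels are dual to the signed local conditions, and $b\Col^\pm(y)=L_p^\pm(E)$. Global duality gives $\chr X^\pm(E)=\Col^\pm(y)\cdot\chr X^0(E)$ \cite[\S\S6--7]{Kob03}.
\item[--] Under our hypotheses, $L_p^\pm(E)$ generates $\chr X^\pm(E)$ \cite[Thm.~1.3]{BSTW}.
\end{itemize}
Hence $b$ generates $\chr X^0(E)$. Define $y'$ and $b'$ likewise for $E'$. The curves $E$ and $E'$ are isomorphic over $\Q_p$, and this identifies their pairs of Coleman maps up to a common non-zero constant.

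Over $F$, Iwasawa cohomology is free on $y$ and $y'$, and $X^0(E/F)=X^0(E)\oplus X^0(E')$. The localisations of $y$ at the two primes above $p$ are equal, and those of $y'$ are opposite. Global duality thus gives an exact sequence
\[
\Lambda^2\xrightarrow{\ \mat{\Col^{s_1}(y)}{\Col^{s_1}(y')}{\Col^{s_2}(y)}{-\Col^{s_2}(y')}\ }\Lambda^2\longrightarrow X^s(E/F)\longrightarrow X^0(E/F)\longrightarrow0.
\]
So $\chr X^s(E/F)$ is generated by $bb'$ times the determinant of this matrix. By \eqref{eq:signed}, that is a non-zero constant times $L_p^s(E/F)$.
\end{proof}

\end{document}
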